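# Quantum ergodicity on piecewise flat complexes

Claude

*Autonomous unpublished manuscript*

## Introduction

Shnirelman's theorem [Shn74, Zel87, CdV85] says that almost all Laplace eigenfunctions of a closed manifold equidistribute when the geodesic flow is ergodic. On a space with branching, a geodesic splits, and the classical motion is a Markov process. The extension of the theorem to splitting rays [JSS15, CdV14] deduces equidistribution from the ergodicity of this process, provided that different branches of a ray almost never recombine. Colin de Verdière [CdV15] showed that this proviso matters. On a metric graph with generic lengths, other than an interval or a circle, the process is ergodic and yet the eigenfunctions do not equidistribute. Large star graphs had been treated before in [BKW04].

A metric graph is a simplicial complex of dimension one with a flat metric. We prove that in every higher dimension the generic answer is the opposite one, even when rays recombine.

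In this paper, a *complex* $K$ is a finite simplicial complex whose maximal simplices, the *chambers*, all have dimension $n\ge2$. Simplices of dimension $n-1$ are *facets*, and those of dimension $n-2$ are *ridges*. The *degree* of a facet is the number of chambers containing it. We assume that any two chambers are joined by a chain of chambers, consecutive ones sharing a facet.

Let $\mathcal L_K$ be the set of vectors $\vec l=(l_e)$ of edge lengths for which every chamber is a non-degenerate Euclidean simplex. It is open, and convex in the variables $l_e^2$. The Laplacian $\Delta=\Delta_{\vec l}\ge0$ is defined by the form $q(u)=\int|\nabla u|^2$ on the space $H^1(|K|)$ of functions which are $H^1$ in each chamber and have matching traces on the facets. This is the Kirchhoff condition.

An orthonormal eigenbasis $(\phi_j)$ is *equidistributed* if $|\phi_j|^2dx\to dx/\mathrm{vol}|K|$ weakly along a sub-sequence of density one. It is *quantum ergodic* if moreover, along such a sub-sequence, $\langle A\phi_j,\phi_j\rangle$ tends to the Liouville average of the principal symbol of $A$. Here $A$ is any classical pseudo-differential operator of order $0$ whose kernel is compactly supported inside a chamber. Our main result is:

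**Theorem 0.1.** *Let $K$ be any complex of dimension $n\ge2$. For all $\vec l\in\mathcal L_K$ outside a countable union of proper real-analytic subsets, every orthonormal eigenbasis of $\Delta_{\vec l}$ is quantum ergodic.*

The exceptional set is null and meagre, and Theorem 6.1 describes the good lengths by explicit conditions. No dynamical hypothesis is made. Section 8.1 gives an open set of metrics for which recombining rays have positive measure.

Two further results concern non-generic metrics. Call a *page* a maximal union of chambers connected through facets of degree two.

**Theorem 0.2.** *For every $\vec l\in\mathcal L_K$, every orthonormal eigenbasis has a sub-sequence of density one along which all weak limits of $|\phi_j|^2dx$ have a constant density on each page.*

It remains to decide when these constants agree. The *link* of a ridge $z$ is the metric graph whose vertices are the facets containing $z$ and whose edges are the chambers containing $z$, with the dihedral angles as lengths. We call $z$ *non-resonant* if there is no infinite arithmetic progression of positive integers whose squares are all eigenvalues of the Kirchhoff Laplacian of the link.

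Borrowing a word from [Bé92], we call *transplantation* an operator which commutes with $\Delta$ and is a finite linear combination of operators
$$u\mapsto \mathbf 1_{F\cap\gamma^{-1}F'}\;(u|_{F'})\circ\gamma .$$
Here $F,F'$ are chambers, drawn in $\mathbb R^n$, and $\gamma$ is an isometry of $\mathbb R^n$. The *weight* of the transplantation on $F$ is the coefficient of the term with $F'=F$ and $\gamma=\mathrm{Id}$.

**Theorem 0.3.** *Assume that all ridges are non-resonant. Then all orthonormal eigenbases are equidistributed if and only if every transplantation has the same weight on all chambers.*

The earlier results that we know for flat spaces concern the case without branching. Marklof and Rudnick [MR12] proved equidistribution in rational polygons. Quantum ergodicity for a residual set of polygons follows from [KMS86, ZZ96]. Recently, OpenAI [OAI26] proved that the billiard in every irrational triangle is ergodic, hence quantum ergodic.

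The proof in [OAI26] combines the Fourier analysis of [GK80, FM25] with averages over long thin strips that avoid the vertices. Section 3 follows this scheme, but we cannot apply it to functions on phase space. With branching, interference terms enter the invariance equation. Moreover, a long ray has too many descendants for us to discard those rays which have a descendant passing near a ridge. We therefore keep all interference terms in an operator-valued symbol, which lies in a von Neumann algebra with a finite trace, and we replace sets of rays by projections. (Operator algebras were brought into quantum ergodicity in [Zel96].) This shows that the symbol is locally constant. The secular determinants of the links then force its off-diagonal terms to vanish. A graph has no ridges, so this last mechanism is absent in dimension one.

## 1. The unfolding of a flat complex

### 1.1 Tiles and walls

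Draw each chamber $F$ as a simplex of $\mathbb R^n$. Let $\Gamma$ be the countable group generated by the isometries which carry one drawn copy of a facet of $K$ onto another, or onto itself, respecting the vertices. It contains the reflections in the facets.

A *tile* is a pair $\tau=(F,g)$ with $g\in\Gamma$, and $|\tau|=gF$. We write $F$ for the tile $(F,1)$. The group $\Gamma$ acts freely on the tiles. Put
$$H_x=\ell^2\{\tau : x\in\mathrm{int}|\tau|\},\qquad r_\tau u=\mathbf 1_{|\tau|}\,(u|_F)\circ g^{-1}\in L^2(\mathbb R^n).$$

Consider a facet of a tile, contained in the chambers $F_1,\dots,F_d$ of $K$. This facet has the same position, vertex by vertex, in exactly $2d$ tiles: $\tau_1^+,\dots,\tau_d^+$ on one side, and their mirror images $\tau_1^-,\dots,\tau_d^-$. We call this family a *wall*. Its scattering matrix is
$$S_{ij}=2/d-\delta_{ij}.$$
The matrix $S$ is a real symmetric involution whose fixed vectors are the constant vectors.

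**Definition 1.1.** A *local section* $s$ on an open convex set $O\subset\mathbb R^n$ is a function on the tiles of one of two kinds:

* $s=\delta_\tau$, with $O\subset\mathrm{int}|\tau|$;
* $s$ is supported on a wall and satisfies $s^-=Ss^+$, and $O$ meets the facet of the wall but no other facet of its tiles.

We write $s(x)\in H_x$ for the restriction of $s$ to the tiles containing $x$.

For $f\in C_c^\infty(O)$, put $E_sf=\sum_\tau s_\tau r_\tau^*f$. Then
$$E_sf\in D(\Delta),\qquad \Delta E_sf=E_s\Delta f. \tag{1}$$
Indeed, in the second case the traces of $E_sf$ on the facet are proportional to the constant vector $(1+S)s^+$. Its normal derivatives are proportional to $(1-S)s^+$, whose entries add up to $0$.

### 1.2 Transport

Let $[x,x+a]$ be a segment which meets no ridge of a tile and whose ends lie on no facet hyperplane. For fixed $a$, this holds for almost all $x$. Starting from a tile, follow the segment, and at each exit pass to a tile on the other side of the corresponding wall. The result projects to a *broken geodesic* of $|K|$: a path which crosses facets transversally, avoids the ridges, and becomes straight after unfolding. By Appendix A, the number of breaks is bounded in terms of the length.

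Hence a finitely supported vector of $H_x$ can be continued along the segment in finitely many steps, by applying $S$ at each wall. Each step is isometric and is undone by the backward step. We get a unitary map
$$U(x,a):H_x\to H_{x+a}.$$
It sends $s(x)$ to $s(x+a)$ whenever the segment lies in the domain of a local section $s$.

### 1.3 The algebra of symbols

Let $\mathcal A$ be the von Neumann algebra of essentially bounded measurable fields of operators $A(x,\omega)$ on $H_x$, where $x\in\mathbb R^n$ and $\omega=(\omega_1,\dots,\omega_n)\in O(n)$, which are equivariant:
$$A_{g\tau,g\tau'}(gx,dg\,\omega)=A_{\tau\tau'}(x,\omega).$$
Measures on $O(n)$ and on spheres are normalized. Put
$$\mathrm{tr}\,A=\sum_F\int_F\int_{O(n)}A_{FF}(x,\omega)\,d\omega\,dx .$$
The number $\mathrm{tr}\,A^*A$ is the sum of $\iint|A_{\tau\tau'}|^2$ over the $\Gamma$-orbits of pairs $(\tau,\tau')$, so it equals $\mathrm{tr}\,AA^*$. Thus $\mathrm{tr}$ is a finite faithful normal trace. Let $L^2(\mathcal A)$ be the associated Hilbert space.

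For $b\in\mathbb R^2$, put $a=b_1\omega_1+b_2\omega_2$ and
$$(Z_bA)(x,\omega)=U(x,a)^*A(x+a,\omega)U(x,a).$$
Let $R_\theta$ act by rotating $(\omega_1,\omega_2)$ by the angle $\theta$. These maps are automorphisms of $\mathcal A$, and they preserve the trace. For $Z_b$, write $\mathrm{tr}\,Z_b(A^*A)$ as the sum over orbits of pairs of $\iint|(A(x+a,\omega)U(x,a))_{\tau\tau'}|^2$. Translate $x$ and sum over $\tau'$ first. Since $U$ is unitary, the result is $\mathrm{tr}\,AA^*$.

**Proposition 1.2.**

(Z1) *For each $b$, the map $t\mapsto Z_{tb}$ is a strongly continuous unitary group on $L^2(\mathcal A)$.*

(Z2) *The maps $R_\theta$ form a strongly continuous action of the circle, and $R_\theta Z_bR_{-\theta}=Z_{e^{i\theta}b}$, where $\mathbb R^2=\mathbb C$.*

(Z3) *For small $\varepsilon$ there is a projection $p_\varepsilon\in\mathcal A$ with $\mathrm{tr}(1-p_\varepsilon)\le C\varepsilon^2$ such that*
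$$Z_cZ_bA=Z_{b+c}A\qquad\text{if } A=p_\varepsilon Ap_\varepsilon\text{ and }|b|,|c|\le\varepsilon .$$

*Proof.* The group law in (Z1) is the composition of transports along a line. A measurable unitary group on a separable Hilbert space is strongly continuous. Property (Z2) follows from the definitions.

Let $p_\varepsilon(y)$ be the projection onto the tiles whose ridges are at distance at least $C_0\varepsilon$ from $y$. The trace bound holds because ridges have codimension two.

In a simplex, a point of a facet at distance $r$ from the boundary of this facet is at distance at least $cr$ from the other facets. So, for $C_0$ large and $\tau$ as above, $\delta_\tau\in H_y$ is the value of a local section on the ball $B(y,3\varepsilon)$. On the range of $p_\varepsilon(y)$, transport inside this ball therefore does not depend on the path. This gives (Z3). ∎

## 2. The symbol of an operator commuting with the Laplacian

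Let $\Pi_h=\mathbf 1_{[0,1]}(h^2\Delta)$, and let $N_h$ be its rank. Dirichlet–Neumann bracketing on the chambers gives $N_h\sim(2\pi h)^{-n}\,\mathrm{vol}(B^n)\,\mathrm{vol}|K|$.

An *observable* is a finite sum of pseudo-differential operators as in the Introduction and of multiplications by Riemann integrable functions. Its symbol is a function $a(x,\xi)$ with $|\xi|=1$. We use $\mathrm{Tr}$ for the trace on $L^2(|K|)$.

**Proposition 2.1.** *Let $h\to0$ along a sequence. Let $T_h=T_h\Pi_h$ be self-adjoint operators of norm at most $1$ which commute with $\Delta$. After extraction, there is $W\in\mathcal A$, of norm at most $1$ and depending on $\omega$ only through $\xi=\omega_1$, such that $Z_{(t,0)}W=W$ for all $t$ and*
$$\lim\frac{\mathrm{Tr}(AT_h)}{N_h}=\frac1{\mathrm{vol}|K|}\sum_F\int_F\int_{S^{n-1}}a(x,\xi)\,W_{FF}(x,\xi)\,d\xi\,dx \tag{2}$$
*for every observable $A$.*

We call any such $W$ a *limit symbol*.

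*Proof.* Fix a real radial function $\psi\in C_c^\infty(\mathbb R^n)$ of $L^2$ norm $1$. For $(x,\xi)\in\mathbb R^{2n}$, put
$$\psi_{x,\xi}(y)=h^{-n/8}\,\psi\big(h^{-1/4}(y-x)\big)\,e^{i\xi\cdot y/h},\qquad \sigma^h_{\tau\tau'}(x,\xi)=\langle T_h\,r_{\tau'}^*\psi_{x,\xi},\,r_\tau^*\psi_{x,\xi}\rangle .$$
Inner products are linear in the first variable. The functions $\sigma^h_{\tau\tau'}$ are bounded by $1$ and $\Gamma$-equivariant. After extraction, they converge weak-$*$ in $L^\infty$ to functions $\sigma_{\tau\tau'}$, which vanish for $x\notin|\tau|\cap|\tau'|$.

For almost every $x$, distinct tiles containing $x$ project it to distinct points of $|K|$. So any finitely many of the corresponding vectors $r_\tau^*\psi_{x,\xi}$ are orthonormal for small $h$. It follows that $\sigma(x,\xi)$ is an operator of norm at most $1$ on $H_x$.

Direct differentiation gives, in $L^2$,
$$h^2\Delta\psi_{x,\xi}=|\xi|^2\psi_{x,\xi}+2ih\,\xi\cdot\partial_x\psi_{x,\xi}+O(h^{3/2}). \tag{3}$$
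In particular $\psi_{x,\xi}$ is a quasimode of energy $|\xi|^2$, so $\sigma=0$ for $|\xi|>1$.

Let $s,s'$ be local sections on $O,O'$. Put $E=E_s\psi_{x,\xi}$ and $E'=E_{s'}\psi_{x,\xi}$. By (1) and (3), locally uniformly on $(O\cap O')\times\mathbb R^n$,
$$0=\langle T_hh^2\Delta E',E\rangle-\langle T_hE',h^2\Delta E\rangle=2ih\,\xi\cdot\partial_x\langle T_hE',E\rangle+O(h^{3/2}).$$
Hence $\xi\cdot\partial_x\langle\sigma s',s\rangle=0$ on $O\cap O'$, in the sense of distributions. The same equation holds for
$$W(x,\xi)=n\int_0^1\sigma(x,r\xi)\,r^{n-1}dr,\qquad|\xi|=1 .$$

Countably many local sections suffice to describe the transport. Along almost every line, all their matrix elements $\langle Ws',s\rangle$ are almost everywhere constant. The vector $U(x,t\xi)\delta_\tau$ is, locally in $t$, a finite combination of local sections. So the entries of $U(x,t\xi)^*W(x+t\xi,\xi)U(x,t\xi)$ are almost everywhere constant in $t$. This gives $Z_{(t,0)}W=W$ for almost all $t$, and then for all $t$ by continuity.

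Formula (2) is proved in Appendix B. ∎

We will use (2) in the following way. Given an eigenbasis and a self-adjoint observable $A$, choose
$$T_h=\sum_{\phi_j\in\mathrm{Ran}\,\Pi_h}\mathrm{sign}\langle A\phi_j,\phi_j\rangle\;\langle\cdot,\phi_j\rangle\phi_j .$$
Then $\mathrm{Tr}(AT_h)=\sum|\langle A\phi_j,\phi_j\rangle|$. This proves:

**Corollary 2.2.** *If the right side of (2) vanishes for every limit symbol, then $\langle A\phi_j,\phi_j\rangle\to0$ along a sub-sequence of density one, for every orthonormal eigenbasis.*

As usual, a diagonal argument gives a single sub-sequence for a countable dense family of observables.

## 3. A rigidity theorem for almost commuting translations

This section uses nothing about $K$.

**Theorem 3.1.** *Let $\mathcal A$ be a von Neumann algebra with a finite faithful normal trace. Let $Z_b$ and $R_\theta$ be trace-preserving automorphisms satisfying (Z1)–(Z3). If $f\in\mathcal A$ is fixed by all the $Z_{(t,0)}$, then it is fixed by all the $Z_b$.*

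*Proof.* We may assume that $f$ has operator norm at most $1$. Below, $\|\cdot\|$ is the norm of $L^2(\mathcal A)$.

**Step 1: smooth vectors.** Let $D_1,D_2$ be the skew-adjoint generators of $Z_{(t,0)}$ and $Z_{(0,t)}$. Let $\mathcal D$ be the space of those $u\in L^2(\mathcal A)$ for which, on some disc around $0$, the map $b\mapsto Z_bu$ is smooth and $Z_cZ_bu=Z_{b+c}u$.

For $u\in\mathcal D$ and small $b$, we have $Z_bD_ju=\partial_{b_j}Z_bu$. So $D_1$ and $D_2$ preserve $\mathcal D$ and commute on it. By (Z2), $\mathcal D$ is also preserved by $R_\theta$ and by the projections $u\mapsto u_k$ onto the *modes* $\{R_\theta u=e^{ik\theta}u\}$.

Put $\eta_\pm=(D_1\mp iD_2)/2$. By (Z2), $\eta_\pm$ shifts modes by $\pm1$. These two operators commute, and $\eta_+$ is formally adjoint to $-\eta_-$. So, for $u,v\in\mathcal D$, we can define
$$B_k(u,v)=\langle\eta_+u_k,\eta_+v_k\rangle=\langle\eta_-u_k,\eta_-v_k\rangle .$$

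**Step 2: an energy identity.** We have
$$2\eta_+u_{k-1}=(D_1u)_k-i(D_2u)_k,\qquad 2\eta_-u_{k+1}=(D_1u)_k+i(D_2u)_k .$$
Therefore
$$B_{k-1}(u,v)-B_{k+1}(u,v)=\tfrac i2\big(\langle(D_1u)_k,(D_2v)_k\rangle-\langle(D_2u)_k,(D_1v)_k\rangle\big).$$
Fix $m$, and let $Q$ be the projection onto the modes $m+1,m+3,\dots$ Since $B_k(u,v)\to0$ as $k\to\infty$, summation gives
$$B_m(u,v)=\tfrac i2\big(\langle D_1u,QD_2v\rangle-\langle D_2u,QD_1v\rangle\big). \tag{4}$$
Let $Q'$ be the projection onto the modes $m+2,m+4,\dots$ Since $D_2=i(\eta_+-\eta_-)$ on $\mathcal D$ and $D_2$ is closed, we have $QD_2v=D_2Q'v+i\eta_+v_m$. So (4) can be rewritten as
$$B_m(u,v)=\tfrac i2\big(-\langle D_2D_1u,Q'v\rangle+\langle D_1u,i\eta_+v_m\rangle-\langle D_2u,QD_1v\rangle\big). \tag{5}$$

**Step 3: averages over long boxes.** Fix $\delta>0$. For small $\varepsilon$, put $L=\delta/\varepsilon\ge\varepsilon$. Define the projection
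$$P=\bigwedge_{j\in\mathbb Z,\ |j\varepsilon|\le L+\varepsilon}Z_{(-j\varepsilon,0)}\,p_{3\varepsilon}.$$
The trace is subadditive on joins of projections. Hence $\mathrm{tr}(1-P)\le C(L/\varepsilon)\varepsilon^2=C\delta$, and so $\|PfP-f\|\le C\sqrt\delta$.

Put $\Phi(t,y)=Z_{(0,y)}Z_{(t,0)}(PfP)$. We claim that
$$Z_c\Phi(b)=\Phi(b+c)\qquad\text{for }|b_1|\le L+\varepsilon,\quad|b_2|\le2\varepsilon,\quad|c|\le\varepsilon. \tag{6}$$
Choose $j$ in the range above with $|b_1-j\varepsilon|\le\varepsilon$. Put $b'=b-(j\varepsilon,0)$ and $f_j=Z_{(j\varepsilon,0)}(PfP)$. Then $f_j=p_{3\varepsilon}f_jp_{3\varepsilon}$. Three applications of (Z3) give
$$\Phi(b)=Z_{b'}f_j,\qquad\Phi(b+c)=Z_{b'+c}f_j,\qquad Z_cZ_{b'}f_j=Z_{b'+c}f_j .$$
This proves (6).

Fix a smooth probability density $\rho_0$ supported in $[-1,1]^2$. Put
$$\rho(t,y)=(L\varepsilon)^{-1}\rho_0(t/L,y/\varepsilon),\qquad u^\varepsilon=\int\rho(b)\Phi(b)\,db .$$
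By (6), $Z_cu^\varepsilon=\int\rho(b-c)\Phi(b)\,db$ for $|c|\le\varepsilon$, and $u^\varepsilon\in\mathcal D$. Differentiating $\rho$, we get
$$\|D_1u^\varepsilon\|\le C\varepsilon/\delta,\qquad\|D_2u^\varepsilon\|\le C/\varepsilon,\qquad\|D_2D_1u^\varepsilon\|\le C/\delta. \tag{7}$$
Since $f$ is fixed by $Z_{(t,0)}$, we also have
$$\|u^\varepsilon-f\|\le C\sqrt\delta+\sup_{|y|\le\varepsilon}\|Z_{(0,y)}f-f\|. \tag{8}$$

**Step 4: the limit.** By (4) and (7), $B_m(u^\varepsilon,u^\varepsilon)\le C/\delta$. So there is a sequence $\varepsilon\to0$ along which $u^\varepsilon$ has a weak limit $u^0$, and $\eta_\pm u^\varepsilon_m$ has a weak limit $g_m^\pm$ for every $m$.

Apply (5) to $u=u^\varepsilon$ and $v=u^{\varepsilon'}$, and let $\varepsilon'\to0$. The last term tends to $0$ by (7). We get
$$\langle\eta_\pm u^\varepsilon_m,g_m^\pm\rangle=\tfrac i2\big(-\langle D_2D_1u^\varepsilon,Q'u^0\rangle+\langle D_1u^\varepsilon,ig_m^+\rangle\big).$$
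Now let $\varepsilon\to0$. The vectors $D_2D_1u^\varepsilon$ are bounded, and $D_1u^\varepsilon\to0$. Testing against the dense domain of $D_2$ shows that $D_2D_1u^\varepsilon$ tends weakly to $0$. Hence $\|g_m^\pm\|^2=0$.

Thus $D_1u_m^\varepsilon=(\eta_++\eta_-)u_m^\varepsilon$ tends weakly to $0$. Since $D_1$ is closed, $u^0_m$ is fixed by all the $Z_{(t,0)}$. It is also an eigenvector of the $R_\theta$, so by (Z2) it is fixed by all the $Z_b$. This holds for every $m$, so $u^0$ is fixed by all the $Z_b$.

By (8), $\|u^0-f\|\le C\sqrt\delta$ with $C$ independent of $\delta$. Letting $\delta\to0$ ends the proof. ∎

## 4. Parallel matrices and semi-classical measures

**Definition 4.1.** A matrix $w=(w_{\tau\tau'})$ indexed by the tiles is *parallel* if the following conditions hold.

* $w_{\tau\tau'}=0$ unless the interiors of $|\tau|$ and $|\tau'|$ meet.
* Its restriction $w(x)$ to $H_x$ has norm at most $1$ for almost all $x$.
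* For any local sections $s,s'$ on $O,O'$, the function $\langle w(x)s'(x),s(x)\rangle$ is almost everywhere constant on $O\cap O'$.

The adjoint of a parallel matrix is parallel. We record two consequences of the last condition.

(P1) If $w_{\tau\tau'}\ne0$ and a facet of $\tau'$ meets $\mathrm{int}|\tau|$, then $w_{\tau\tau''}\neq0$ for some tile $\tau''$ on the other side of the corresponding wall.

(P2) For each wall, the blocks $M^\pm=(w_{\tau_i^\pm\tau_j^\pm})$ satisfy $M^+=SM^-S$.

**Proposition 4.2.** *Every limit symbol has the form $W_{\tau\tau'}(x,\xi)=w_{\tau\tau'}(\xi)$ on $|\tau|\cap|\tau'|$, where $w(\xi)$ is parallel for almost all $\xi$. Its average $\bar w=\int w(\xi)\,d\xi$ is parallel and $\Gamma$-invariant.*

*Proof.* By Proposition 2.1 and Theorem 3.1, $Z_bW=W$ for all $b$. So $\langle Ws',s\rangle(\cdot,\xi)$ has the same value at $x$ and at $x+b_1\xi+b_2\omega_2$, for almost all choices such that both points lie in the convex set $O\cap O'$.

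Given $\xi$, the vector $\omega_2$ is uniformly distributed on the unit sphere of $\xi^\perp$. The measure induced on $b_1\xi+b_2\omega_2$ is therefore equivalent to Lebesgue measure on $\mathbb R^n$. By Fubini's theorem, $\langle Ws',s\rangle(\cdot,\xi)$ is almost everywhere constant for almost all $\xi$. The statement on $\bar w$ follows from equivariance. ∎

*Proof of Theorem 0.2.* For a facet of degree two, $S$ exchanges the two chambers. By (P2) and $\Gamma$-invariance, $\bar w_{FF}$ is then the same for all chambers $F$ of a page.

Let $a$ be real and continuous on $|K|$, and let $a^\flat$ be equal on each page to the mean of $a$ over that page. For the observable $a-a^\flat$, the right side of (2) is proportional to
$$\sum_F\bar w_{FF}\int_F(a-a^\flat)\,dx=0 .$$
By Corollary 2.2, there is a sub-sequence of density one along which $\int(a-a^\flat)|\phi_j|^2dx\to0$ for all such $a$. This is the assertion. ∎

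## 5. Ridges and the determinants of their links

Let $\zeta$ be a ridge of a tile, lying over the ridge $z$ of $K$. The tiles *around* $\zeta$ are those in which $z$ has this same position. In the plane normal to $\zeta$, they are angular sectors $[\beta,\beta+\alpha_b]$. Each is determined by $\beta\in\mathbb R/2\pi\mathbb Z$ and an oriented edge $b$ of the link of $z$, of length $\alpha_b$.

For a function $v$ on these tiles, the relations $v^+=Sv^-$ at the walls containing $\zeta$ read
$$v(b',\beta)=\sum_b\mathsf S_{b'b}\,v(b,\beta-\alpha_b). \tag{9}$$
Here $\mathsf S$ is the bond scattering matrix of the link. Put
$$\mathsf D(\theta)=\det\big(1-\mathsf S\,\mathrm{diag}(e^{i\theta_b})\big),$$
with one variable for each unoriented edge. For $k>0$, the number $k^2$ is an eigenvalue of the link exactly when $\mathsf D(k\vec\alpha)=0$ [BK13]. The zero set of $\mathsf D$ is the determinant manifold of [CdV15].

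**Lemma 5.1.** *If $z$ is non-resonant, then (9) has no non-zero square-summable solution.*

*Proof.* Extend $v$ by zero to all pairs $(b,\beta)$. Equation (9) still holds. Let $\Lambda\subset\mathbb R/2\pi\mathbb Z$ be the subgroup generated by the $\alpha_b$. The dual group of $\Lambda$ is the closure $\Omega$ of $\{j\vec\alpha:j\in\mathbb Z\}$ in the torus.

On each coset of $\Lambda$, the Fourier transform turns (9) into $\hat v(\theta)=\mathsf S\,\mathrm{diag}(e^{i\theta_b})\,\hat v(\theta)$. If $v\ne0$, then $\mathsf D$ vanishes on a subset of $\Omega$ of positive Haar measure. Being analytic, it vanishes on a connected component of $\Omega$. This component contains $j\vec\alpha$ for all $j$ in an arithmetic progression, so $z$ is resonant. ∎

For the rest of this section, all ridges are non-resonant and $w$ is a parallel matrix.

**Lemma 5.2.** *Let $w_{\tau\tau'}\ne0$. If $p\in|\tau'|$ lies in the relative interior of a ridge $\zeta$ of $\tau$, then $p$ lies on a ridge of $\tau'$.*

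*Proof.* Suppose not. Then there is a local section $s'$ on a small ball $B$ centred at $p$ such that $s'(x)=\delta_{\tau'}$ for $x\in B\cap\mathrm{int}|\tau'|$.

For a tile $\kappa$ around $\zeta$, the number $v(\kappa)=\langle w(x)s'(x),\delta_\kappa\rangle$ is constant on $B\cap\mathrm{int}|\kappa|$. Since $w$ is parallel, $v$ satisfies (9). For almost all $x\in B$,
$$\sum_{\kappa\ni x}|v(\kappa)|^2\le1 .$$
Integrating over $B$ gives $\sum\alpha_b|v(b,\beta)|^2\le2\pi$. So $v=0$ by Lemma 5.1.

On the other hand, the interiors of $|\tau|$ and $|\tau'|$ meet, and by convexity they meet inside $B$. Hence $v(\tau)=w_{\tau\tau'}\neq0$, a contradiction. ∎

**Lemma 5.3.** *Let $w_{\tau\tau'}\ne0$ and $p\in|\tau|\cap|\tau'|$. Let $V,V'$ be the direction spaces of the smallest faces of $\tau,\tau'$ containing $p$. If one of them has dimension at most $n-2$, then $V=V'$.*

*Proof.* By symmetry, it is enough to show that $\dim V\le n-2$ implies $V'\subset V$. Suppose that $v\in V'\setminus V$. Then $\tau$ has a ridge $\zeta$ through $p$ which is not parallel to $v$.

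Let $\mathcal T$ be the set of tiles in which the smallest face of $\tau'$ containing $p$ has the same position as in $\tau'$. A small ball $B$ centred at $p$ meets only those faces of these tiles which contain that face. In particular, their ridges meeting $B$ are parallel to $v$. So we can choose a point $p'\in B$ in the relative interior of $\zeta$ which lies on no ridge of a tile of $\mathcal T$.

Choose $x\in B$, interior to both $|\tau|$ and $|\tau'|$, such that $[x,p']$ avoids all these ridges. Follow this segment, starting in $\tau'$. Except for its end, it lies in $\mathrm{int}|\tau|$. So at each exit, (P1) gives a next tile of $\mathcal T$ with a non-zero entry in the row $\tau$. By Appendix A, after finitely many steps we reach $\tau''\in\mathcal T$ with $p'\in|\tau''|$ and $w_{\tau\tau''}\ne0$. This contradicts Lemma 5.2. ∎

When $n=2$, a *saddle connection* is a broken geodesic which joins two vertices and passes through the interior of a chamber.

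**Proposition 5.4.** *Let $w_{\tau\tau'}\neq0$. Then $|\tau|=|\tau'|$, unless $n=2$ and some saddle connection has the length of an edge. In all cases, the pairs $(\tau,\tau')$ with $w_{\tau\tau'}\ne0$ lie in finitely many $\Gamma$-orbits.*

*Proof.* Let $n\ge3$. At an extreme point $p$ of the polytope $|\tau|\cap|\tau'|$, we have $V\cap V'=\{0\}$. So $V$ and $V'$ cannot both have dimension at least $n-1$. Lemma 5.3 gives $V=V'=\{0\}$, which means that $p$ is a vertex of both tiles. There are at least $n+1$ extreme points, so $|\tau|=|\tau'|$.

Let $n=2$ and $|\tau|\ne|\tau'|$. Then an edge $e$ of one tile, say of $\tau$, meets the interior of the other. Follow $e$ in both directions, starting in $\tau'$. Suppose that $e$ leaves the current tile at an interior point of $e$. By Lemma 5.3 this point is not a vertex, so $e$ crosses an edge of the current tile transversally. That edge meets $\mathrm{int}|\tau|$, and (P1) gives a next tile with a non-zero entry in the row $\tau$. After finitely many steps we reach an end of $e$. By Lemma 5.3, it is a vertex of the last tile. We have built a saddle connection of length $l_e$.

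By Appendix A, only finitely many saddle connections have the length of an edge. Each leaves finitely many possible positions for $\tau$ relative to $\tau'$. The pairs with $|\tau|=|\tau'|$ also form finitely many orbits. ∎

## 6. Quantum ergodicity for generic lengths

**Theorem 6.1.** *Assume that:*

1. *all ridges are non-resonant;*
2. *the edge lengths are pairwise distinct;*
3. *if $n=2$, no saddle connection has the length of an edge.*

*Then every orthonormal eigenbasis is quantum ergodic.*

*Proof.* We show that every limit symbol $w(\xi)$ is a constant multiple of the identity. Corollary 2.2, applied to an observable minus its Liouville average, then gives the theorem.

*The symbol is diagonal.* If $w_{\tau\tau'}(\xi)\ne0$, then $|\tau|=|\tau'|$ by Proposition 5.4. By assumption 2, superposed edges of the two tiles are the same edge of $K$. Every vertex is the intersection of two edges, so superposed vertices are also the same. Thus $\tau=\tau'$.

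Write $c_\tau(\xi)=w_{\tau\tau}(\xi)$. By (P2),
$$c_{\tau_i^+}=c_{\tau_j^-}\qquad\text{whenever }S_{ij}\ne0. \tag{10}$$

*The symbol does not depend on $\xi$.* Let $\zeta$ be a ridge of the tile $F$. On the tiles around $\zeta$, consider the equivalence relation generated by the pairs in (10), for the walls containing $\zeta$. Let $\mathcal C$ be the class of $F$. The rows of $S$ add up to $1$, so $\mathbf 1_{\mathcal C}$ solves (9). By Lemma 5.1, $\mathcal C$ is infinite.

Hence $\mathcal C$ contains infinitely many tiles $(b,\beta)$ with the same $b$. Any two of them differ by a rotation $g\in\Gamma$ about $\zeta$. Such a rotation permutes the classes, so it preserves $\mathcal C$. Therefore $c_F=c_{gF}=c_F\circ dg^{-1}$.

The rotations about $\zeta$ which preserve $c_F\in L^2(S^{n-1})$ thus form an infinite closed subgroup of the circle, which must be the whole circle. Let $\nu_1,\dots,\nu_n$ be the normals to $n$ facets of $F$. They form a basis of $\mathbb R^n$, and $c_F$ is invariant under the rotations of every plane $\mathrm{span}(\nu_i,\nu_j)$. The generators $\nu_i\wedge\nu_j$ span $\mathfrak{so}(n)$, so $c_F$ is constant.

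Finally, $S_{ij}=2/d\ne0$ for $i\ne j$. By (10), adjacent chambers have the same constant, and hence all chambers do. ∎

*Proof of Theorem 0.1.* We check that each assumption of Theorem 6.1 holds outside countably many zero sets of non-zero analytic functions on the connected set $\mathcal L_K$. For assumption 2 this is clear.

*Assumption 1.* In a chamber containing the ridge $z$, the dihedral angle at $z$ is a strictly increasing function of the length of the edge opposite to $z$. This edge belongs to no other chamber containing $z$. So no non-trivial rational linear relation between $\pi$ and the dihedral angles at $z$ holds identically.

Away from the zero sets of these relations, the points $j\vec\alpha$ are dense in the torus as $j$ runs through any arithmetic progression. The function $\mathsf D$ has mean $1$, so it cannot vanish at all of them. Thus $z$ is non-resonant.

*Assumption 3.* Fix an edge $e$, a finite sequence of chambers and crossed edges, a vertex of the first chamber and a vertex of the last one. Unfold the sequence in the plane. The squared distance $G(\vec l)$ between the two vertices is analytic in $\vec l$. If $G-l_e^2$ is not identically zero, we discard its zero set.

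Suppose instead that $G\equiv l_e^2$, and that for some $\vec l$ these data come from a saddle connection $\gamma$, which then has length $l_e$. Choose a chamber whose interior meets $\gamma$, and a vertex of this chamber which is not an end of $e$. Let $u$ be the piecewise linear function equal to $1$ at this vertex and to $0$ at all the others. The function $u$ is not constant along $\gamma$, because it equals $0$ or $1$ at the start and takes a value in $]0,1[$ inside that chamber.

For small $t>0$, subtract $t\,du\otimes du$ from the metric. The result is again a flat metric on $K$, in which $e$ keeps its length and $\gamma$ becomes strictly shorter. But $\gamma$ still unfolds to a path between the two vertices, so its length is at least $\sqrt G=l_e$. This is a contradiction. ∎

## 7. Transplantations

*Proof of Theorem 0.3.*

*The condition is sufficient.* Let $\bar w$ be the average of a limit symbol. By Proposition 5.4, each of its rows and columns has finitely many non-zero entries. Define $T$ by
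$$(Tu)|_F=\sum_{\tau'}\bar w_{F\tau'}\,(r_{\tau'}u)|_F .$$
We claim that $T$ is a transplantation.

Write $\tilde u(x)=(r_\tau u(x))_{\tau\ni x}$. By $\Gamma$-invariance, $\widetilde{Tu}=\bar w\,\tilde u$. Suppose that $u$ is $H^1$ on each cell of a finite polyhedral subdivision of the chambers. Then $u\in H^1(|K|)$ exactly when $\langle\tilde u,s\rangle$ has no jump for every local section $s$. Indeed, for a wall this condition says that the vector of traces is fixed by $S$.

Now $\langle\widetilde{Tu},s\rangle=\langle\tilde u,\bar w^*s\rangle$. Since $\bar w^*$ is parallel, $\bar w^*s$ is locally a finite combination of local sections, away from finitely many ridges. So $T$ preserves $H^1(|K|)$, and for the same reason so does $T^*$. A change of variables in each term gives $q(Tu,v)=q(u,T^*v)$. Hence $T$ commutes with $\Delta$, which proves the claim.

The weights of $T$ are the numbers $\bar w_{FF}$. By hypothesis they are all equal. So the right side of (2) vanishes for every function $a(x)$ of mean zero, and Corollary 2.2 gives equidistribution.

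*The condition is necessary.* This part needs no assumption on the ridges. Let $T$ be a transplantation whose weights $c_F$ are not all equal. Replacing $T$ by a multiple of its real or imaginary part, we may assume that $T$ is self-adjoint and of norm at most $1$. Put $T_h=T\Pi_h$.

For $|\xi|<1$, equation (3) gives $\|(1-\Pi_h)r_F^*\psi_{x,\xi}\|\to0$ for $x\in\mathrm{int}\,F$. An isometry other than the identity moves almost every point. Hence $\sigma_{FF}=c_F$ for $|\xi|<1$, and $W_{FF}=c_F$.

Choose $F,F'$ with $c_F\ne c_{F'}$, and put $a=\mathbf 1_F/\mathrm{vol}\,F-\mathbf 1_{F'}/\mathrm{vol}\,F'$. By (2), $\mathrm{Tr}(aT_h)/N_h$ has a non-zero limit. In a joint eigenbasis of $T$ and $\Delta$,
$$|\mathrm{Tr}(aT_h)|\le\sum_{\phi_j\in\mathrm{Ran}\,\Pi_h}|\langle a\phi_j,\phi_j\rangle| .$$
Since $a$ has mean zero, this basis is not equidistributed. ∎

## 8. Examples

### 8.1 A book with recombining rays

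Let $K$ consist of three triangles $F_1,F_2,F_3$ with a common edge $e$. Let $\alpha_1,\alpha_2$ be the angles of $F_1,F_2$ at one end $o$ of $e$, and assume that $2\alpha_1+2\alpha_2<\pi$.

A ray arriving from $F_3$ near $o$ can enter $F_1$, reflect on its other side through $o$, do the same in $F_2$, and return to $F_3$. It can also visit $F_2$ first. In both unfoldings, the last copy of $e$ is obtained from the first by a rotation of angle $2\alpha_1+2\alpha_2$ about $o$. So the two branches return at the same time, at the same point and in the same direction.

This happens for an open set of rays and an open set of metrics. The non-recombination hypothesis fails for all these metrics, and by Theorem 0.1 almost all of them are quantum ergodic.

### 8.2 Two identical pages

In the same book, suppose that $F_1$ and $F_2$ are congruent by an isometry fixing $e$ pointwise. Exchanging them is a transplantation with weights $0,0,1$. So some eigenbasis is not equidistributed, and the word "generic" cannot be removed from our main result.

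### 8.3 The product of a graph and an interval

Take a triangulation of $|G|\times[0,1]$, where $G$ is a metric graph without vertices of degree two. The pages are the sets $e\times[0,1]$. In the product eigenbasis, the masses of the pages are the masses of the edges for the eigenfunctions of $G$, whose limits are described by the Gauss map of [CdV15]. Thus the constants in Theorem 0.2 can vary continuously. Here the corners are resonant, since all their angles equal $\pi/2$.

*Questions.* We do not know whether the sufficiency in Theorem 0.3 holds when some ridges are resonant. Our proofs also do not cover flat chambers whose metrics disagree on the facets, where rays are refracted.

## Appendix A. The number of breaks of a geodesic

**Lemma A.1.** *In a finite complex made of Euclidean simplices, or of spherical simplices, the number of breaks of a broken geodesic is bounded in terms of its length.*

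*Proof.* We use induction on the dimension. In dimension one, the path covers a whole edge between two breaks.

In higher dimension, choose $r<\pi$ such that every path of length at most $r$ lies in the open star of some vertex $o$. It is enough to treat such paths. All the facets that they cross contain $o$. So they unfold to geodesic arcs in $\mathbb R^n$ or $S^n$, with a single image of $o$.

If the geodesic carrying such an arc passes through $o$, there is no break. Otherwise, radial projection from $o$ gives a broken geodesic with the same breaks and of length at most $\pi$ in the link of $o$. This link is a spherical complex of dimension $n-1$. ∎

## Appendix B. Proof of the trace formula (2)

Let $A$ be pseudo-differential, with kernel compactly supported inside $F$. Choose $\vartheta\in C_c^\infty(\mathrm{int}\,F)$ with $A=A\vartheta$. Choose $\chi\in C_c^\infty(]0,\infty[)$ with $0\le\chi\le1$, equal to $1$ on $[\eta,1/\eta]$. Put $a_\chi(x,\xi)=a(x,\xi/|\xi|)\chi(|\xi|)$ and
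$$A_h=(2\pi h)^{-n}\iint a_\chi(x,\xi)\,\langle\cdot,\psi_{x,\xi}\rangle\,\psi_{x,\xi}\,dx\,d\xi .$$
Then
$$\mathrm{Tr}(A_hT_h)=(2\pi h)^{-n}\iint a_\chi\,\sigma^h_{FF}\,dx\,d\xi .$$

The semi-classical Weyl symbol of $A_h$ is the convolution of $a_\chi$ with an approximate identity of widths $h^{1/4}$ in $x$ and $h^{3/4}$ in $\xi$. By the standard calculus [Zw12], $A_h-A\chi(h|D|)\vartheta$ tends to $0$ in norm. Since $T_h$ has rank at most $N_h$, this difference contributes $o(N_h)$ to the trace.

Split $A(1-\chi(h|D|))\vartheta\,\Pi_h$ into its low and high frequency parts. The first has squared Hilbert–Schmidt norm $O(\eta^nh^{-n})$. The second has norm $O(\eta)$, because $\|h\nabla(\vartheta u)\|\le C\|u\|$ on the range of $\Pi_h$. Together they contribute $O(\eta)N_h$. Letting $h\to0$ and then $\eta\to0$, and using the Weyl law and polar coordinates, we get (2).

For $T_h=\Pi_h$, equation (3) gives $W_{FF}=1$. So the probability measures
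$$\mu_h=N_h^{-1}\sum_{\phi_j\in\mathrm{Ran}\,\Pi_h}|\phi_j|^2dx$$
converge to the normalized volume inside the chambers, and hence weakly on $|K|$. For a bounded function $a$, we have $|\mathrm{Tr}(aT_h)|\le N_h\int|a|\,d\mu_h$. Formula (2) therefore extends from smooth functions compactly supported inside the chambers to all Riemann integrable functions. ∎

## References

[Bé92] P. Bérard. Transplantation et isospectralité I. *Math. Ann.* **292**:547–559 (1992).

[BK13] G. Berkolaiko & P. Kuchment. *Introduction to Quantum Graphs.* Math. Surveys and Monographs **186**, AMS (2013).

[BKW04] G. Berkolaiko, J. Keating & B. Winn. No quantum ergodicity for star graphs. *Commun. Math. Phys.* **250**:259–285 (2004).

[CdV85] Y. Colin de Verdière. Ergodicité et fonctions propres du laplacien. *Commun. Math. Phys.* **102**:497–502 (1985).

[CdV14] Y. Colin de Verdière. The semi-classical ergodic theorem for discontinuous metrics. *Sémin. Théor. Spectr. Géom.* **31**:71–89 (2012–2014).

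[CdV15] Y. Colin de Verdière. Semi-classical measures on quantum graphs and the Gauss map of the determinant manifold. *Ann. Henri Poincaré* **16**:347–364 (2015); arXiv:1311.5449.

[FM25] G. Forni & N. Moll. Cohomological equation for geodesic flows on flat surfaces. arXiv:2510.18128.

[GK80] V. Guillemin & D. Kazhdan. Some inverse spectral results for negatively curved 2-manifolds. *Topology* **19**:301–312 (1980).

[JSS15] D. Jakobson, Yu. Safarov & A. Strohmaier, with an appendix by Y. Colin de Verdière. The semiclassical theory of discontinuous systems and ray-splitting billiards. *Amer. J. Math.* **137**:859–906 (2015).

[KMS86] S. Kerckhoff, H. Masur & J. Smillie. Ergodicity of billiard flows and quadratic differentials. *Ann. of Math.* **124**:293–311 (1986).

[MR12] J. Marklof & Z. Rudnick. Almost all eigenfunctions of a rational polygon are uniformly distributed. *J. Spectr. Theory* **2**:107–113 (2012).

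[OAI26] OpenAI. Ergodicity of triangular billiards with an irrational angle. Preprint, github.com/openai/math (2026).

[Shn74] A. Shnirelman. Ergodic properties of eigenfunctions. *Uspehi Mat. Nauk* **29**:181–182 (1974).

[Zel87] S. Zelditch. Uniform distribution of eigenfunctions on compact hyperbolic surfaces. *Duke Math. J.* **55**:919–941 (1987).

[Zel96] S. Zelditch. Quantum ergodicity of $C^*$ dynamical systems. *Commun. Math. Phys.* **177**:507–528 (1996).

[ZZ96] S. Zelditch & M. Zworski. Ergodicity of eigenfunctions for ergodic billiards. *Commun. Math. Phys.* **175**:673–682 (1996).

[Zw12] M. Zworski. *Semiclassical Analysis.* Graduate Studies in Math. **138**, AMS (2012).
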